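# The corrected broken windows theorem without ℝ-trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ohshika showed that the second half of Thurston's "broken windows only" theorem is false, and that it becomes true after shuffling the manifold. His proof combines the first half with Morgan–Shalen theory, Skora's theorem and the efficiency of pleated surfaces. We replace these three tools by a pigeonhole lemma and the thinness of hyperbolic polygons. We also show that the statement needs a convention at rank two cusps.

## 1. Introduction

Let $(M,P)$ be an orientable pared manifold with $\partial M\setminus P$ incompressible. We assume that $G=\pi_1M$ is nonabelian, the other case being trivial. Let $AH(M,P)$ be the set of conjugacy classes of discrete faithful representations $G\to \mathrm{PSL}_2\mathbb C$ that are parabolic on $P$.

Write the characteristic submanifold as $W=\mathcal W\sqcup\mathcal V$. Here $\mathcal W$ is an $I$-bundle over a surface $w$ whose components have $\chi<0$, and $\mathcal V$ is a union of solid tori and thickened tori.

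### Previous results

Thurston [T3, Theorem 0.1] proved that $AH(M,P)$ is bounded on the complement of the window. He also asserted that any sequence has a subsequence converging exactly on the complement of a sub-bundle of the window. For $M=S\times I$ this is [T2, Theorem 6.2]. Versions that allow a varying change of marking are in [CMT] and [BBCM, Theorem 2.8]; see [Le] for a survey.

Ohshika disproved the second assertion and gave a corrected version [Oh, Theorem 0.2]. His is the only proof I know. Besides characteristic submanifold theory and Thurston's first assertion, it uses:

- limiting actions on ℝ-trees;
- the annular laminations of Morgan–Shalen [MS] and Morgan–Otal;
- Skora's duality theorem [Sk];
- the efficiency of pleated surfaces [T2, Theorem 3.3].

It then repeats the limiting construction on smaller and smaller pieces.

### The theorem

Each component $V$ of $\mathcal V$ is fibred by circles, and its frontier annuli are unions of fibres. To *shuffle*, slide the attaching maps of these annuli around $\partial V$, through one another, to new disjoint positions off $P$, and reglue. This gives a pared manifold $(M',P')$ with the same pieces $\mathcal W$ and $\mathcal V$, and the sliding identifies $\pi_1M'$ with $G$. See [ACM, §§5–6] and [CM].

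The *axis* of $V$ is its core if $V$ is a solid torus, and its torus in $P$ if $V$ is a thickened torus. An *annulus with singular axis* is a union of two or more fibred annuli that run from $\partial M\setminus P$ to the axis and are disjoint away from it. When we cut along it, each sector keeps its own copy of a neighbourhood of the axis.

**Theorem.** *Let $\rho_i$ be a sequence in $AH(M,P)$. After passing to a subsequence, there are*

- *a shuffle $(M',P')$ of $(M,P)$,*
- *an incompressible subsurface $x\subset w$, with preimage $X\subset\mathcal W$, and*
- *a disjoint union $\mathcal A\subset\mathcal V$ of essential annuli of $M'$, possibly with singular axes,*

*such that the following are equivalent for every nontrivial subgroup $\Gamma\le G$.*

1. *$\rho_i|\Gamma$ converges up to conjugacy.*
2. *Some subsequence of $\rho_i|\Gamma$ converges up to conjugacy.*
3. *For each $g\in\Gamma$, the translation length of $\rho_i(g)$ is bounded.*
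4. *$\Gamma$ is conjugate into the fundamental group of a component of $M'\setminus(X\cup\mathcal A)$.*

The equivalence of (1), (2) and (4) is Ohshika's theorem, including its maximality clause. There is one difference: he defines singular axes only in solid tori. We use them in a thickened torus only if it has at least two frontier annuli. Example B in §8 shows that the theorem is false if they are forbidden there.

### What is new

The main contribution is the proof. It uses none of the four tools listed above, no rescaling and no induction. Apart from textbook facts about hyperbolic geometry and simplicial trees, we quote three results. The first two are also inputs to Ohshika's proof.

**(Q1) Characteristic submanifold** [JS, Jo; see CM, Chapter 5]. Omit from $W$ mere collars of components of $P$, and add to it any product regions between $W$ and $P$. Then its frontier consists of incompressible annuli. A component $Q$ of the closure of $M\setminus W$ is of one of two kinds. Either it is a product region between $\mathcal W$ and $\mathcal V$, or $\pi_1Q$ is nonabelian and $(Q,\operatorname{Fr}Q\cup(P\cap Q))$ is pared.

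**(Q2) Thurston's first assertion** [T3, Theorem 0.1]. For each such $Q$, the restrictions of $AH(M,P)$ to $\pi_1Q$ are bounded up to conjugacy.

**(Q3) Scott's theorem** [Sc]. Let $\Sigma$ be a compact surface and $H\le\pi_1\Sigma$ a finitely generated subgroup. Every compact subset of the cover $\widetilde\Sigma/H$ embeds in an intermediate finite cover of $\Sigma$.

Sections 2–5 find the maximal convergent subgroups, and §7 realises them in a shuffle by Ohshika's idea of reordering the frontier annuli. Section 6 excludes a case that could arise when the fibre of a solid torus is a composite power of its core. The theorem requires this, and I have not found it treated in [Oh].

## 2. Bounded elements and centres

Pass to a subsequence so that, for every $g\in G$, the translation length $\ell(g)$ of $\rho_i(g)$ converges in $[0,\infty]$.

We suppress the index $i$. A point or subset of $\mathbb H^3$ means a sequence of these, $gy$ means $\rho_i(g)y_i$, and "bounded" means bounded independently of $i$. Write $y\approx y'$ if $d(y,y')$ is bounded. The displacement $\delta_g(y)=d(y,gy)$ is convex and 2-Lipschitz. We write $N_r$ for an $r$-neighbourhood.

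An element $g$ is *bounded* if $\ell(g)$ is bounded. A subgroup $H$ is *bounded* if it has a *centre*, that is, a point $o$ with $ho\approx o$ for each $h\in H$. In that case a subsequence of $\rho_i|H$ converges up to conjugacy.

A point is *$\varepsilon$-thin* if some nontrivial element of $G$ moves it less than $\varepsilon$, and *$\varepsilon$-thick* otherwise. We recall two standard facts.

**(F1)** *If $g$ and $h$ do not commute, then for each $B$ the set $\{\delta_g\le B,\ \delta_h\le B\}$ has bounded diameter. In particular, the centre of a nonabelian bounded group is unique up to $\approx$.*

Otherwise the set contains longer and longer segments. Viewed from one end of these segments, a subsequence of $\rho_i|\langle g,h\rangle$ converges to a representation fixing a point at infinity. The limit is discrete and faithful [Jø], so $\langle g,h\rangle$ is abelian, a contradiction.

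**(F2)** *Given $r$ and $\varepsilon$, there is $\varepsilon'$ such that every point within $r$ of an $\varepsilon'$-thin point is $\varepsilon$-thin. Given $B$, there is $\varepsilon$ such that the elements moving an $\varepsilon$-thin point at most $B$ all commute.*

By compactness of $SO(3)$, a nontrivial element that moves $y$ little enough has a power $s\ne1$ that moves all of $N_r(y)$ as little as we wish. This gives the first claim. For the second, take $r=B$. If $\delta_h(y)\le B$, then $s$ and $h^{-1}sh$ commute by the Margulis lemma. So $h$ lies in the maximal abelian subgroup containing $s$.

A broken geodesic invariant under a bounded element must double back on itself:

**Lemma 1.** *Let $g$ be bounded, and let $y_j$ ($j\in\mathbb Z$) be points with $y_{j+n}=gy_j$ for a fixed $n\ge1$. Each side $[y_j,y_{j+1}]$ has a point $q$ such that $[y_j,q]$ lies within bounded distance of a fixed finite union of earlier sides, and $[q,y_{j+1}]$ lies within bounded distance of a fixed finite union of later sides.*

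*Proof.* Choose $o\approx go$. By thinness of triangles, some $z\in[y_0,gy_0]$ is at bounded distance from points $z'\in[y_0,o]$ and $z''\in[gy_0,go]$. The distances $d(z',o)$ and $d(z'',go)$ differ boundedly, so $gz'\approx z''$. Hence $gz\approx z$. By thinness of polygons, we may move $z$ a bounded distance onto the broken geodesic between $y_0$ and $y_n$.

Fix $N$ so that $g^{-N}z$ lies on an earlier side than the given one, and $g^Nz$ on a later side. Since $g^{-N}z\approx g^Nz$, thinness of triangles gives $q$ with $[y_j,q]$ near $[g^{-N}z,y_j]$ and $[q,y_{j+1}]$ near $[y_{j+1},g^Nz]$. Each of these last two segments is near the part of the broken geodesic joining its ends. ∎

## 3. The pigeonhole lemma

Let $H\le G$. Call a set $Z\subset\mathbb H^3$ *$H$-small* if:

- **(a)** there is $B$ such that each point of $Z$ is moved at most $B$ by some nontrivial element of $H$;
- **(b)** for each $\varepsilon$, the $\varepsilon$-thick points of $Z$ are covered by the $H$-translates of a bounded number of balls of bounded radius.

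By subdividing the balls, we may prescribe their radius. By (F2), bounded neighbourhoods of $H$-small sets are $H$-small.

Let $\Sigma$ be a compact surface with $\chi<0$ and nonempty boundary. Suppose that $F=\pi_1\Sigma\le G$ and that the boundary curves are bounded. A *boundary element* is a generator of a boundary subgroup of $F$.

Fix an ideal triangulation of the interior of $\Sigma$. In the universal cover, send each ideal vertex equivariantly to a fixed point at infinity of its stabiliser. Distinct vertices go to distinct points, because their stabilisers do not commute. Now span ideal triangles, pull back the metric and complete it.

This is the usual spun pleated surface. It has area $2\pi|\chi(\Sigma)|$, and each boundary curve $c$ becomes a cusp or a geodesic of length $\ell(c)$. It comes with an equivariant 1-Lipschitz map $f:\widetilde\Sigma\to\mathbb H^3$. We call $Y=f(\widetilde\Sigma)$ the *pleated plane* of $F$.

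**Lemma 2.**

1. *$Y$ is $F$-small, and (a) holds already for displacements in $\widetilde\Sigma$.*
2. *For boundary elements $c,c'$, there is a segment $[u,u']$ within bounded distance of $Y$ with $cu\approx u$ and $c'u'\approx u'$.*
3. *If $1\ne c\in G$ moves both ends of a segment boundedly, then the segment is $\langle c\rangle$-small.*

*Proof.* (1) Choose $r$ so that a disc of radius $r$ has larger area than $\Sigma$. Each point of $\Sigma$ is either within $r$ of the boundary, which has bounded length, or is the centre of an $r$-disc that does not embed. This gives (a).

If $f(z)$ is $\varepsilon$-thick, then the image of $z$ in $\Sigma$ is either within $\varepsilon$ of the boundary or the centre of an embedded $\varepsilon/2$-disc. The bounds on area and boundary length give (b).

(2) Choose $u$ and $u'$ in triangles of $Y$, far out towards the vertices fixed by $c$ and $c'$. These two triangles are joined by a chain of triangles that does not depend on $i$. So $u$ and $u'$ are joined in $Y$ by a broken geodesic with a bounded number of sides, and $[u,u']$ stays near it.

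(3) Convexity gives (a). If $\lim\ell(c)>0$, the segment stays within bounded distance of the axis of $c$, which gives (b).

If $\lim\ell(c)=0$, then the $\varepsilon$-thick points stay within bounded distance of the ends, which again gives (b). Indeed, take a limit based at points whose distance to both ends tends to infinity. The limit of $c$ fixes both ends of the limiting line and has translation length zero. So it fixes the base point. ∎

**Lemma 3.** *Let $Y$ be the pleated plane of $F$, let $c$ be a boundary element, and let $Z$ be $H$-small. Suppose that every element of $F$ that commutes with a nontrivial element of $H$ lies in $\langle c\rangle$. Then for each $r$, the values of $\delta_c$ on $N_r(Y)\cap N_r(Z)$ are covered by a bounded number of unit intervals.*

*Proof.* Since $\delta_c$ is Lipschitz and $N_{2r}(Z)$ is $H$-small, it suffices to treat $Y\cap Z$. Choose $B$ as in (a) for both $\widetilde\Sigma$ and $Z$, and then choose $\varepsilon$ by (F2).

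Suppose that $y=f(z)\in Z$ is $\varepsilon$-thin. There are nontrivial $h\in F$ and $h'\in H$ moving $z$ and $y$, respectively, at most $B$. They commute, so $h=c^k$ with $k\neq0$. In the hyperbolic plane, $c$ moves a point no farther than $c^k$ does. Hence
$$\delta_c(y)\le d(z,cz)\le d(z,c^kz)\le B.$$

For the thick points, apply (b) to both $Y$ and $Z$, with open balls of radius $\varepsilon/4$. Label each thick point of $Y\cap Z$ by an $F$-orbit of balls and an $H$-orbit of balls containing it. The number of labels is bounded.

If $y$ and $y'$ have the same label, there are $h\in F$ and $h'\in H$ such that $hy$ and $h'y$ are both less than $\varepsilon/2$ from $y'$. Since $y$ is $\varepsilon$-thick, $h=h'$. This element lies in $F\cap H\subset\langle c\rangle$. Thus $\delta_c(hy)=\delta_c(y)$, and so $|\delta_c(y)-\delta_c(y')|\le\varepsilon$. ∎

This is a uniform version of the familiar pigeonhole argument for intersections of quasiconvex subgroups [Sh]. It does the job that uniform injectivity does in Thurston's work.

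## 4. Axes of bounded elements

A *book tree* is a bipartite simplicial tree, with vertices called *pages* and *bindings*, together with a type-preserving action of a subgroup of $G$ satisfying the following conditions. We write $G_v$ for the stabiliser of $v$.

- **(B1)** All edges at a binding $\beta$ have the same stabiliser $\langle c_\beta\rangle$, where $c_\beta\ne1$ is bounded.
- **(B2)** No nontrivial element fixes two bindings.
- **(B3)** For each page $v$, either $G_v$ is bounded, or it is the group of a compact surface with $\chi<0$ and bounded boundary curves, and the edges at $v$ have boundary subgroups as stabilisers.

For distinct bindings $\beta,\beta'$, the elements $c_\beta$ and $c_{\beta'}$ do not commute. Otherwise $c_\beta$ would fix both $\beta$ and $c_{\beta'}\beta\neq\beta$. Conditions (B1) and (B2) also give:

**(∗)** *Let $v$ be a page, $v'$ any other vertex, and $\beta$ the neighbour of $v$ towards $v'$. If $h\in G_v$ commutes with a nontrivial $h'\in G_{v'}$, then $h\in\langle c_\beta\rangle$.*

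Indeed, $h'$ fixes the path from $v'$ to $hv'$. If $h\beta\ne\beta$, this path contains both $\beta$ and $h\beta$, contrary to (B2). So $h$ fixes the edge $v\beta$.

**Proposition 4.** *Suppose that a bounded element $g$ translates along an axis in a book tree. Then the elements $c_\beta$, for $\beta$ on this axis, generate a bounded group.*

*Proof.* Write the axis as $\dots,\beta_{j-1},v_j,\beta_j,v_{j+1},\dots$ and put $c_j=c_{\beta_j}$.

*Step 1: each group $\langle c_{j-1},c_j\rangle$ has a centre $q_j$.* Choose, equivariantly under $g$, segments $[u_j,u_j']$ with $c_{j-1}u_j\approx u_j$ and $c_ju_j'\approx u_j'$. If $G_{v_j}$ is bounded, let $u_j=u_j'$ be a centre of it. Otherwise use Lemma 2(2).

Consider the broken geodesic $\dots,u_j,u_j',u_{j+1},\dots$. Assign the side $[u_j,u_j']$ to the vertex $v_j$, and the side $[u_j',u_{j+1}]$ to $\beta_j$. By Lemma 2, each side is small for the stabiliser of its vertex.

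If $G_{v_j}$ is bounded, take $q_j=u_j$. Otherwise let $q_j\in[u_j,u_j']$ be the point given by Lemma 1. The segment $[u_j,q_j]$ lies near the pleated plane of $G_{v_j}$, and near a finite union of earlier sides. By (∗), Lemma 3 applies to each of these sides with $c=c_{j-1}$.

So the values of $\delta_{c_{j-1}}$ on $[u_j,q_j]$ form an interval of bounded length. The value at $u_j$ is bounded, hence $c_{j-1}q_j\approx q_j$. The same argument with the later sides gives $c_jq_j\approx q_j$.

*Step 2: these centres agree.* Choose the $q_j$ equivariantly under $g$, and apply Lemma 1 to the broken geodesic through them. Each side lies near a finite union of other sides. By convexity, $c_j$ moves all of $[q_j,q_{j+1}]$ boundedly. By (F1), the part of this side near any one other side therefore has bounded diameter. Hence $q_j\approx q_{j+1}$ for each $j$, and $q_0$ is a centre for the whole group. ∎

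Applied in finite covers, Proposition 4 also gives what we need about surfaces.

**Lemma 5.** *Let $\Sigma$ be a compact hyperbolic surface with geodesic, possibly empty, boundary and with $\pi_1\Sigma\le G$. Suppose that its boundary curves are bounded, but that no simple closed geodesic in its interior is bounded. Then either $\pi_1\Sigma$ is bounded, or all its nontrivial bounded elements are peripheral.*

*Proof.* Suppose that $\gamma$ is a bounded primitive closed geodesic in the interior. By hypothesis it crosses itself. Call its lifts to $\widetilde\Sigma$ *lines*, and let $g_L$ generate the stabiliser of the line $L$.

Let $L_1,L_2$ be disjoint lines that both cross $L$. Suitable high powers of $g_{L_1}$ and $g_{L_2}$ generate the group of a pair of pants, two of whose boundary curves are covered by $L_1$ and $L_2$. By (Q3), these lines project to disjoint two-sided simple closed geodesics in a finite cover of $\Sigma$.

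The tree dual to these two geodesics, with the midpoints of its edges as bindings, is a book tree. A power of $g_L$ translates through the bindings $L_1$ and $L_2$. By Proposition 4, the elements $c_\beta$ along its axis have a common centre. That power normalises the group they generate, so by (F1) it moves this centre boundedly. Thus nontrivial powers of $g_L,g_{L_1},g_{L_2}$ have a common centre.

Given finitely many lines crossing $L$, a translate of one of them by a high power of $g_L$ is disjoint from all of them. Hence, for any crossing lines $L,L'$, some nontrivial powers of $g_L$ and $g_{L'}$ have a common centre $o(L,L')$, unique up to $\approx$ by (F1). Comparing with a distant third line also gives $o(L,L')\approx o(L,L'')$ whenever $L'$ and $L''$ both cross $L$.

So all crossings in one component of the union of the lines have the same centre. The stabiliser $K$ of that component permutes the crossings, and is therefore bounded.

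The group $K$ is the subgroup carried by a regular neighbourhood of $\gamma$. The boundary curves of this neighbourhood are simple and bounded. By hypothesis, each of them bounds a disc or is parallel to $\partial\Sigma$. Therefore $K=\pi_1\Sigma$. ∎

## 5. The maximal bounded subgroups

Absorb the product regions of (Q1) into $\mathcal W$. Give $w$ a hyperbolic metric with geodesic boundary. Choose a maximal family of disjoint bounded simple closed geodesics in its interior, allowing one-sided ones. The *bindings* of $M$ are:

- the components of $\mathcal V$;
- the $I$-bundles over thin neighbourhoods of the chosen geodesics;
- the $I$-bundles over thin collars of those components of $\partial w$ that do not face $\mathcal V$.

The *pages* of $M$ are the closures of the remaining components. Let $T$ be the Bass–Serre tree of this decomposition.

Conditions (B1) and (B3) follow from (Q2) and the choice of geodesics. Each page is pared along its frontier and its part of $P$. So distinct edges at a page have stabilisers with trivial intersection, which gives (B2). Thus $T$ is a book tree.

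Its page stabilisers are nonabelian. Its binding stabilisers are bounded, since each is either parabolic of rank two or generated by a root of $c_\beta$.

Call a page *bounded* if its stabiliser is, and *wild* otherwise. By Lemma 5, the nontrivial bounded elements of a wild page are peripheral. Every noncyclic subgroup of a hyperbolic surface group contains a nonperipheral element. So in a wild page, a nontrivial subgroup consisting of bounded elements is cyclic and fixes an adjacent binding.

Call two pages next to a binding *equivalent* if they are equal, or if both are bounded and their centres agree up to $\approx$. At each binding, fold together the edges leading to equivalent pages. The result is a $G$-tree $T'$. Its edge stabilisers fix bindings, so they are abelian.

Call the set of pages mapping to one vertex of $T'$ a *cluster*. A cluster is either a single wild page, or consists of bounded pages with a common centre. In the second case we call the cluster *bounded*. Its stabiliser permutes these pages, and so is a bounded group with the same centre.

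**Proposition 6.** *If every element of a nontrivial subgroup $\Gamma\le G$ is bounded, then $\Gamma$ stabilises a binding or a bounded cluster.*

*Proof.* Suppose that $g\in\Gamma$ has an axis in $T$. By Proposition 4, the elements $c_\beta$ along it have a common centre $o$. Each page group on the axis contains two of these elements that do not commute. So the page is not wild, and by (F1) its centre is $o$. All pages on the axis therefore lie in one cluster, which $g$ preserves.

Thus every element of $\Gamma$ fixes a vertex of $T'$. By Serre's lemma [Se, I.6.5], so does every finitely generated subgroup. If $\Gamma$ is abelian, it is finitely generated. Otherwise two noncommuting elements of $\Gamma$ fix a unique common vertex, which is then fixed by every finitely generated subgroup of $\Gamma$ containing them.

In either case $\Gamma$ fixes a vertex of $T'$. If this vertex is a wild page, then $\Gamma$ also fixes a binding. ∎

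## 6. Roots of a fibre

**Lemma 7.** *Let $\beta$ be a binding of $T$, put $A=G_\beta$ and $c=c_\beta$, and let $o$ be the centre of an adjacent bounded page. Then $A_o=\{a\in A: ao\approx o\}$ is either $\langle c\rangle$ or $A$.*

*Proof.* Suppose not. Since $A/\langle c\rangle$ is cyclic, $A_o$ has finite index in $A$. Take $a\in A\setminus A_o$, and pass to a subsequence with $\delta_a(o)\to\infty$. A parabolic moves a point no farther than its powers do. So $a$ is eventually loxodromic, and $A$ is cyclic. Write $A_o=\langle b\rangle$ and $c=b^m$, with $m\ge2$.

Since $\ell(a)$ is bounded, the distance from $o$ to the axis of $A$ in $\mathbb H^3$ tends to infinity. An isometry of complex length $\lambda$ moves a point at distance $r$ from its axis by $\delta$, where
$$\sinh^2(\delta/2)=\sinh^2(\operatorname{Re}\lambda/2)+|\sinh(\lambda/2)|^2\sinh^2 r. \tag{†}$$
As $bo\approx o$, we can choose the complex length $\lambda$ of $b$ to tend to $0$. We shall contradict Lemma 3.

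*Two pleated planes.* Let $V\subset M$ be the solid torus below $\beta$. Let $R$ be a component of the closure of $\partial M\setminus(P\cup V)$ that meets $V$. It is incompressible, and $\chi(R)<0$ because $R$ contains a component of the unpared boundary of a page. Each boundary curve of $R$ lies in $P$ or is a fibre of $V$, so its translation length tends to $0$.

Choose $F=\pi_1R$ with $c$ as a boundary element, and let $Y=f(\widetilde R)$ be its pleated plane. In the tree dual to $\operatorname{Fr}V$ alone, $F$ and $bFb^{-1}$ fix distinct neighbours of $\beta$. That tree satisfies (B1) and (B2), hence (∗). By Lemma 3, the set $\delta_c(Y\cap bY)$ has bounded measure.

*The collar of $c$.* Take $B$ from Lemma 2(1), and put $U=\{z\in\widetilde R: d(z,cz)<B+1\}$.

Every boundary line of $\widetilde R$ other than that of $c$ is moved a distance tending to $0$ by an element not commuting with $c$. By (F2), $\delta_c\circ f\ge D_i$ on these lines, where $D_i\to\infty$. So for large $i$, the set $U$ is a collar of the line of $c$. Its frontier $\kappa$ is an equidistant curve, of bounded length modulo $c$.

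Each point outside $U$ is moved at most $B$ by an element of $F\setminus\langle c\rangle$. By (F2), $\delta_c\circ f$ is bounded away from $0$ there. By (†), the distance from $f(\widetilde R\setminus U)$ to the axis of $A$ tends to infinity.

Use the upper half-space model, with horizontal coordinate $\zeta$, so that $b$ multiplies $\zeta$ by $e^\lambda$. Choose a branch $\varphi$ of $\log(\zeta\circ f)$ on the simply connected set $\widetilde R\setminus U$. Then $\varphi(cz)-\varphi(z)$ is a constant in $m\lambda+2\pi\sqrt{-1}\,\mathbb Z$. At distance $r$ from the axis, $d\log\zeta$ has norm at most $1/\sinh r$. Integrating along a period of $\kappa$ shows that the constant tends to $0$. Hence, for large $i$,
$$\varphi(cz)=\varphi(z)+m\lambda .$$

*The planes meet at almost every level.* Fix such an $i$. The map $f$ is proper, since it sends cusps to cusps. So $\delta_c\circ f$ is proper on $\widetilde R/\langle c\rangle$. It is smooth on each triangle, and the triangulation is locally finite in the interior.

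By Sard's theorem, for almost every $t\in(B+1,D_i)$ the level set at $t$ is a finite union of circles. These separate $U/\langle c\rangle$ from infinity and from the other boundary lines, so one of them is essential. Applying $\varphi$ to its lift gives a curve $\eta\subset\mathbb C$ that is periodic under translation by $m\lambda$.

The curve $\eta$ meets $\eta+\lambda$, by the usual argument for the universal chord theorem (compare [Ho]). Take the narrowest closed strip parallel to $\lambda$ that contains $\eta$. Then $\eta$ runs from end to end of the strip, while $\eta+\lambda$ lies in the strip and touches both its edges.

The surface $\{\delta_c=t\}$ is a cone about the axis, on which $\zeta$ is injective. So a point of $\eta\cap(\eta+\lambda)$ gives a point of $Y\cap bY$ with $\delta_c=t$. Thus $\delta_c(Y\cap bY)$ has measure at least $D_i-B-1\to\infty$, a contradiction. ∎

## 7. Proof of the Theorem

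Let $\beta$ be a binding of $T$ lying over $V\subset M$, and put $A=G_\beta$ and $c=c_\beta$. The group $A/\langle c\rangle$ acts freely on the neighbours of $\beta$, with one orbit for each frontier annulus of $V$.

By Lemma 7, each equivalence class of neighbours has stabiliser $\langle c\rangle$ or $A$. (A wild page has stabiliser $\langle c\rangle$ in $A$.) Call the class *free* if its stabiliser is $\langle c\rangle$, and *invariant* otherwise.

The images of the classes partition the frontier annuli of $V$ into *blocks*. An invariant class contains all neighbours above its block. A free class contains exactly one neighbour above each annulus of its block.

Put all wild pages into $X$. If there is only one class at $\beta$, leave $V$ alone. Otherwise there are two cases.

*Case $V\subset\mathcal W$.* Here $\beta$ has exactly two neighbours. Add to $X$ thin collars in $V$ of its frontier annuli.

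*Case $V\subset\mathcal V$.* Let $D$ be the base of the circle fibration of $V$. On the circle of $\partial D$ below $\operatorname{Fr}V$, choose disjoint arcs away from $P$, one arc $J$ for each block. Slide the annuli of each block until they lie over the interior of its arc.

Each annulus can be slid independently, and as many times round as we like. So for a free block we can arrange that, in the universal cover of $V$, one chosen class is attached over a single lift of $J$. By equivariance, its translates are attached over the other lifts.

For each free block, put into $\mathcal A$ the annulus over an arc of $D$ that runs close to $J$ and has the same endpoints. If there are two or more invariant blocks, add an annulus with singular axis, disjoint from the others, with one invariant block in each sector.

This defines $M'$, $X$ and $\mathcal A$. The set $X$ is the preimage of an incompressible subsurface of $w$. The annuli of $\mathcal A$ are essential, since their lifts have pages on every side.

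In the universal cover of $M'$, two bounded pages next to a binding remain joined through it exactly when they are equivalent. So the components of $M'\setminus(X\cup\mathcal A)$ that contain pages have, up to conjugacy, exactly the stabilisers of the bounded clusters as their fundamental groups. The other components are pieces of bindings. Moreover, every binding has a piece that carries its whole fundamental group.

Proposition 6 now gives (3)⇒(4). The finitely many component groups are bounded, so after passing to one last subsequence they all converge up to conjugacy. This gives (4)⇒(1). The implication (1)⇒(2) is trivial. Finally, (2)⇒(3) holds because each $\ell(g)$ converges in $[0,\infty]$. For the same reason, the last subsequence did not change which elements are bounded. ∎

## 8. Two examples

In both examples we fix $\rho\in AH(M,P)$ and a point $o\in\mathbb H^3$, and we put $\rho_i=\rho\circ\phi^i$ for an automorphism $\phi$ of $G$.

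**Example A (Ohshika's counterexample [Oh, §2]).** Let $M$ be a primitive book of four product $I$-bundles, with page groups $H_1,\dots,H_4$ and core $c$. Let $\phi$ fix $H_1,H_3$ and conjugate $H_2,H_4$ by $c$.

The groups $\langle H_1,H_3\rangle$ and $\langle H_2,H_4\rangle$ converge up to conjugacy, with centres $o$ and $\rho(c)^io$. These centres move apart, so by (F1) no subsequence converges on $G$. Thurston's original statement would therefore require removing a vertical annulus from some page $j$. But the closed surface group $\langle H_j,H_{j+2}\rangle$, with indices modulo 4, crosses that annulus and converges. So the original statement fails.

**Example B (singular axes are needed at rank two cusps).** Let $S$ be a closed surface of genus two, and $c$ an essential separating simple curve. Let $M$ be $S\times[0,1]$ with an open tubular neighbourhood of $c\times\{1/2\}$ removed, and let $P$ be the new torus. This is the manifold studied in [KT]. It consists of two pages attached to a thickened torus, and
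$$G=H_1*_{\langle c\rangle}A*_{\langle c\rangle}H_2,\qquad A\cong\mathbb Z^2 .$$

Let $\phi$ fix $H_1$ and $A$, and conjugate $H_2$ by $c$. Since $c$ centralises $A$, both $\langle H_1,A\rangle$ and $\langle A,H_2\rangle$ converge up to conjugacy. As before, no subsequence converges on $G$.

Cutting any shuffle of $M$ along a sub-bundle $X$ and embedded annuli splits $G$ over cyclic groups. In such a splitting, $A$ fixes at most one vertex. If both convergent subgroups were conjugate into components, they would fix the same vertex, and the group of that component would be all of $G$. This contradicts (4)⇒(1). So the cusp torus must be allowed to belong to both sides, just as the core of a solid torus does.

## References

[ACM] J. W. Anderson, R. D. Canary, D. McCullough, *The topology of deformation spaces of Kleinian groups*, Ann. of Math. 152 (2000), 693–741.

[BBCM] J. Brock, K. Bromberg, R. Canary, Y. Minsky, *Windows, cores and skinning maps*, Ann. Sci. Éc. Norm. Supér. 53 (2020), 173–216.

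[CM] R. D. Canary, D. McCullough, *Homotopy equivalences of 3-manifolds and deformation theory of Kleinian groups*, Mem. Amer. Math. Soc. 172 (2004), no. 812.

[CMT] R. D. Canary, Y. N. Minsky, E. C. Taylor, *Spectral theory, Hausdorff dimension and the topology of hyperbolic 3-manifolds*, J. Geom. Anal. 9 (1999), 17–40.

[Ho] H. Hopf, *Über die Sehnen ebener Kontinuen und die Schleifen geschlossener Wege*, Comment. Math. Helv. 9 (1937), 303–319.

[JS] W. Jaco, P. Shalen, *Seifert fibered spaces in 3-manifolds*, Mem. Amer. Math. Soc. 21 (1979), no. 220.

[Jo] K. Johannson, *Homotopy equivalences of 3-manifolds with boundaries*, Lecture Notes in Math. 761, Springer, 1979.

[Jø] T. Jørgensen, *On discrete groups of Möbius transformations*, Amer. J. Math. 98 (1976), 739–749.

[KT] S. Kerckhoff, W. Thurston, *Non-continuity of the action of the modular group at Bers' boundary of Teichmüller space*, Invent. Math. 100 (1990), 25–47.

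[Le] C. Lecuire, *The Double Limit Theorem and its legacy*, arXiv:2111.13002.

[MS] J. Morgan, P. Shalen, *Degenerations of hyperbolic structures, II and III*, Ann. of Math. 127 (1988), 403–456 and 457–519.

[Oh] K. Ohshika, *Thurston's broken windows only theorem revisited*, arXiv:2306.10254.

[Sc] P. Scott, *Subgroups of surface groups are almost geometric*, J. London Math. Soc. 17 (1978), 555–565; correction, 32 (1985), 217–220.

[Se] J.-P. Serre, *Trees*, Springer, 1980.

[Sh] H. Short, *Quasiconvexity and a theorem of Howson's*, in Group Theory from a Geometrical Viewpoint, World Scientific, 1991, 168–176.

[Sk] R. Skora, *Splittings of surfaces*, J. Amer. Math. Soc. 9 (1996), 605–616.

[T2] W. Thurston, *Hyperbolic structures on 3-manifolds, II*, arXiv:math/9801045; Collected Works, vol. II, Amer. Math. Soc., 2022.

[T3] W. Thurston, *Hyperbolic structures on 3-manifolds, III*, arXiv:math/9801058; Collected Works, vol. II, Amer. Math. Soc., 2022.
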